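# Rigorous Mott and pairing gaps of constrained bosons on a two-leg Bose-Hubbard ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that constrained bosons on a two-leg ladder form pair-Mott, rung-Mott and pair-superfluid phases. We prove the existence of the gaps that characterize these phases, with explicit constants and for every system size. For a three-body constraint on one leg and a hardcore constraint on the other, the charge gap at unit filling is open for every interaction $U$ once the rung and leg hoppings satisfy $J_\perp\ge16J$. For $J_\perp\ge22J$ the ground state is unique and its energy is analytic in $U$, so the pair-Mott and rung-Mott insulators are one phase. For a three-body constraint on both legs, where only a transition to a superfluid had been found, we show that a gapped-to-gapped crossover also occurs when $J_\perp>60J$. Finally, for $J_\perp\le3J$ and $U<-52J$ we prove a pairing gap at every density below unit filling in the first ladder, and at every density in the second.

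## I. Introduction

Bosons on two-leg ladders are a convenient setting for studying how geometry and interactions produce insulators. A well-known example is the rung-Mott insulator (RMI) of hardcore bosons at half filling, in which each rung holds one delocalized particle [1,2]. The RMI persists at finite repulsion [3] and has recently been observed with ultracold atoms at hopping ratios up to $J_\perp/J=27$ [4].

A three-body constraint (TBC), which allows at most two bosons per site, makes attractive interactions accessible and gives rise to paired phases on ladders [5]. Padhan *et al.* [6] studied a ladder with a TBC on one leg and a hardcore constraint (HC) on the other, using cluster mean-field theory and the density matrix renormalization group. At unit filling they found a pair-Mott insulator (PMI), which melts for $J_\perp/J=1$ but crosses over to an RMI for $J_\perp/J=2$ and $3$. Below it they found a pair superfluid (PSF). With a TBC on both legs and $J_\perp/J=3$, they found that a pair-rung-Mott insulator (PRMI) melts into a superfluid, and concluded that this ladder has no gapped-to-gapped crossover. A crossover between two insulators is also known for attractive fermions on a bilayer [7].

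The general rigorous results on perturbed product states [8–12] do not give a quantitative picture of these ladders. The explicit criterion of Ref. [11], stated for qubits, requires bond terms smaller than $2^{-17}$ times the on-site gap divided by the coordination number. Here that would mean $J_\perp/J\sim10^6$. With a TBC on both legs, the gap of one rung vanishes as $U\to-\infty$, so no criterion of this form covers a fixed hopping ratio. The theorem of Ref. [12] allows relatively bounded perturbations but gives no constants. None of these results applies to the doped ladder, which has no gapped product state to expand around.

In this paper we prove the crossover for both ladders, for all real $U$ and with explicit thresholds. The same proof covers bilayers. We also prove the pairing gap of the doped ladders, by a variational argument that needs no gapped reference state. This last result holds at the hopping ratios simulated in Ref. [6].

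Section II introduces the model and our two methods. Section III applies them first to the TBC-HC and then to the TBC-TBC system. Section IV concludes.

## II. Model and method

We consider $L$ rungs with the Hamiltonian $H=\sum_xh_x+\sum_{\langle x,y\rangle}v_{xy}$, where

$$
h_x=-J_\perp(a^\dagger_{xa}a_{xb}+\mathrm{H.c.})+\frac U2\sum_\alpha n_{x\alpha}(n_{x\alpha}-1),\qquad
v_{xy}=-J\sum_\alpha(a^\dagger_{x\alpha}a_{y\alpha}+\mathrm{H.c.}).\tag{1}
$$

Here $\alpha=a,b$ labels the legs, $J>0$ and $J_\perp\ge0$. Leg $a$ holds at most two bosons per site. Leg $b$ holds at most one (TBC-HC) or two (TBC-TBC). The hopping on one bond has norm $2J$ on a TBC leg and $J$ on an HC leg. Hence $\|v\|\le3J$ and $\|v\|\le4J$ for the two systems.

We write $n_x=n_{xa}+n_{xb}$, and $\eta_n$ for the lowest eigenvalue of $h_x$ with $n$ bosons. Let $E_N$ be the ground-state energy with $N$ bosons. The charge gap at unit filling is $G=\mu^+-\mu^-$, with

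$$
\mu^+=\min_{Q>0}\frac{E_{2L+Q}-E_{2L}}Q,\qquad \mu^-=\max_{Q>0}\frac{E_{2L}-E_{2L-Q}}Q .\tag{2}
$$

This is a lower bound on the gap of Ref. [6], which uses $Q=2$ only. A subscript $0$ on $G$ or $\mu^\pm$ denotes the value at $J=0$. For odd $N$ the pairing gap is

$$
\Delta_N=E_N-\tfrac12(E_{N-1}+E_{N+1}).\tag{3}
$$

### A. Weighted cluster ansatz

Our first method uses the Kirkwood-Thomas ansatz [8], in the fixed-point and operator forms of Refs. [9–11]. We improve its range by giving each rung level its own weight.

Place the rungs on a finite vertex-transitive graph of degree $z$. The periodic ladder has $z=2$, and tori give bilayers. Choose $\mu$ so that $\tilde h=h-\mu n-\eta_2+2\mu\ge0$ has a unique zero mode $|\Omega\rangle$, with two bosons.

Split the rung space into orthogonal invariant subspaces with projectors $P_k$ and definite boson numbers $n_k$. The label $k=\Omega$ denotes the zero mode. For the other labels, let $\epsilon_k$ be the lowest value of $\tilde h$. Fix $\epsilon$ with $0<\epsilon\le\min_{k\ne\Omega}\epsilon_k$, and set $r_k=\epsilon_k/\epsilon$ and $r_\Omega=0$. For $n_k=n_l+1$ define

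$$
\lambda_{kl}^2=\Big\|\sum_\alpha P_ka_\alpha^\dagger P_la_\alpha P_k\Big\|\le n_k .\tag{4}
$$

Choose weights $w_k>0$ with $w_\Omega=1$. Put $\bar w_\Omega=7/5$ and $\bar w_k=w_k$ otherwise, and define

$$
u_k=\frac1{w_k}\sum_{l:\,n_l=n_k+1}\lambda_{lk}\bar w_l,\qquad d_k=\frac1{w_k}\sum_{l:\,n_l=n_k-1}\lambda_{kl}\bar w_l .\tag{5}
$$

**Lemma 1.** *Suppose that, for some $B>0$ and all $k\ne\Omega$,*

$$
u_\Omega,d_\Omega\le B/2,\qquad u_k+d_k\le Br_k,\qquad u_k^2+d_k^2\le B^2r_k,\tag{6}
$$

*and that $\theta=5zJB^2/(4\epsilon)<1$. Then:*

*(i) $H-\mu N$ has a unique ground state. It has $2L$ bosons and a spectral gap of at least $(1-\theta)\epsilon$. Moreover, $G\ge(1-\theta)G_0$.*

*(ii) For the ladder, $\lim_{L\to\infty}E_{2L}/L$ is analytic in $U$.*

*(iii) Let $\epsilon_o$ be the smallest $\epsilon_k$ with odd $n_k$. If also $\xi=z^2\|v\|^2/(\epsilon\epsilon_o)\le\theta^2/9$ and $2\epsilon\le G_0$, then $\langle P_\Omega\rangle\ge1-\theta^2/9$ on each rung and $G\le(1+\theta^2/8)G_0$.*

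*Proof. Step 1: the ansatz.* Write $H_0=\sum_x\tilde h_x$, $V=\sum v_{xy}$ and $|0\rangle=|\Omega\cdots\Omega\rangle$. A configuration $\sigma$ assigns a label to each rung. Its support $S$ is the set of rungs with $\sigma_x\ne\Omega$, and $\epsilon(\sigma)=\sum_{x\in S}\epsilon_{\sigma_x}$. If $\phi_\sigma$ is the component of a vector $\phi$ in the configuration $\sigma$, set

$$
\|\phi\|_w=\sum_\sigma\|\phi_\sigma\|\prod_xw_{\sigma_x}.
$$

To a vector $\phi=\phi_S\otimes|\Omega\cdots\Omega\rangle$ in one configuration, associate the operator $\hat\phi=|\phi_S\rangle\langle\Omega\cdots\Omega|$ acting on $S$, and extend this linearly. These operators commute, and a product vanishes when two supports overlap. They satisfy $\|\hat\phi\psi\|_w\le\|\phi\|_w\|\psi\|_w$ and $[H_0,\hat\phi]=\widehat{H_0\phi}$.

Let $c\perp|0\rangle$ have $2L$ bosons and be invariant under the graph symmetries. Put $C=\hat c$ and $\Pi=1-|0\rangle\langle0|$. Then $e^C|0\rangle$ is an eigenvector of $H_0+V$ exactly when

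$$
c=T(c):=-H_0^{-1}\Pi\,e^{-C}Ve^C|0\rangle .
$$

By invariance, $m_k=\sum_{\sigma:\sigma_x=k}\|c_\sigma\|_w$ does not depend on $x$. We work in the ball

$$
\|c\|_*:=\frac1{\epsilon L}\sum_\sigma\epsilon(\sigma)\|c_\sigma\|_w=\sum_{k\ne\Omega}r_km_k\le\rho:=\frac25 .
$$

*Step 2: one bond.* Let $C_x$ collect the terms of $C$ whose support contains $x$. Let $C'_y$ collect those containing $y$ but not $x$. Then

$$
e^{-C}v_{xy}e^C=(1-C_x)(1-C'_y)\,v_{xy}\,(1+C_x)(1+C'_y).
$$

A hop between given pairs of labels has norm at most $J$ times the product of the two corresponding $\lambda$'s. This follows from $\|\sum X_\alpha\otimes Y_\alpha\|^2\le\|\sum X_\alpha^\dagger X_\alpha\|\,\|\sum Y_\alpha Y_\alpha^\dagger\|$, with $X_\alpha$ lowering and $Y_\alpha$ raising the boson number.

Each of the two factors to the left of $v_{xy}$ acts as the identity unless its rung carries the label $\Omega$. In that case it enlarges the norm by at most $1+\rho=7/5$. So, on vectors with labels $(k,l)$ on the bond, $(1-C_x)(1-C_y')v_{xy}$ has weighted norm at most

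$$
K_{kl}=J(u_kd_l+d_ku_l).
$$

By Eq. (6), $K_{\Omega\Omega}\le JB^2/2$, and $K_{kl}\le JB^2(r_k+r_l)/2$ for all other pairs.

The vector $(1+C_x)(1+C_y')|0\rangle$ has three parts. The part $|0\rangle$ contributes at most $JB^2/2$. The part linear in $c$ contributes at most $JB^2\rho$. The quadratic part contributes at most

$$
2J\Big(\sum m_ku_k\Big)\Big(\sum m_kd_k\Big)\le\frac J2\Big(\sum m_k(u_k+d_k)\Big)^2\le \frac{JB^2\rho^2}2 .
$$

The last two bounds add up to $\frac{12}{25}JB^2$. Summing over the $zL/2$ bonds gives $\|T(c)\|_*\le\frac{49}{125}\theta<\rho$.

*Step 3: linearization.* Define $\mathcal L\phi=[e^{-C}Ve^C,\hat\phi]|0\rangle$. Take $\phi$ in one configuration $\sigma$, with $\|\phi\|_w=1$. Only bonds $(x,y)$ with an end $x\in S$ contribute. Let $k=\sigma_x$.

If $y\notin S$, the term $e^{-C}v_{xy}e^C\phi$ is bounded by

$$
K_{k\Omega}+\sum_{l\ne\Omega}m_lK_{kl}\le JB^2r_k(\tfrac12+\rho).
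$$

If $y\in S$ has label $l$, this term is bounded by $K_{kl}$.

The other term is $\hat\phi\,e^{-C}v_{xy}e^C|0\rangle$, which we estimate as in Step 2. The input $|0\rangle$ drops out, because the hop excites $x$ and $\hat\phi$ then annihilates the result. The factor $7/5$ for rung $x$ is absent, because $\hat\phi$ excites $x$. This term is therefore at most $\frac57\cdot\frac{12}{25}JB^2=\frac{12}{35}JB^2$.

Since $\frac9{10}+\frac{12}{35}<\frac54$, each bond costs at most $\frac54JB^2r_{\sigma_x}$ for each of its ends $x\in S$. For any $\phi\perp|0\rangle$ we obtain

$$
\|\mathcal L\phi\|_w\le\theta\sum_\sigma\epsilon(\sigma)\|\phi_\sigma\|_w .\tag{7}
$$

*Step 4: the spectrum.* The derivative of $T$ is $-H_0^{-1}\Pi\mathcal L$. By Eq. (7), $T$ is a contraction of the ball, so it has a fixed point. Let $E$ be the corresponding eigenvalue.

The operator $e^{-C}(H_0+V-E)e^C$ annihilates $|0\rangle$ and equals $H_0+\mathcal L$ on its orthogonal complement. Its remaining eigenvalues $\omega$, which are real, are those of $H_0+\Pi\mathcal L$ on that complement. An eigenvector obeys $(H_0-\omega)\phi=-\Pi\mathcal L\phi$. Taking norms and using Eq. (7) gives

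$$
\omega\ge(1-\theta)\min_{\sigma:\,\phi_\sigma\ne0}\epsilon(\sigma).
$$

Hence $e^C|0\rangle$ is the unique ground state, with the stated gap. Because $C$ conserves $N$, the bound holds in each number sector. A configuration with $2L\pm Q$ bosons has $\epsilon(\sigma)\ge Q|\mu_0^\pm-\mu|$, and this gives $G\ge(1-\theta)G_0$.

*Step 5: analyticity.* Replace $U$ by $U+\zeta$ with $\zeta$ complex, and include the resulting on-site terms $\zeta W_x$ in $V$. We have $e^{-C}W_xe^C=(1-C_x)W_x(1+C_x)$. The bounds on $\|T(c)\|_*$ and on its derivative therefore change by at most a constant times $|\zeta|$, with a constant independent of $L$.

On a disc independent of $L$, the fixed point is thus holomorphic in $\zeta$. The energy per rung is holomorphic and uniformly bounded there, and for real $\zeta$ it is the ground-state energy by Step 4. For real $\zeta$ it converges as $L\to\infty$, because cutting a bond changes the energy by at most $\|v\|$. Vitali's theorem proves (ii).

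*Step 6: upper bounds.* Let $p=\langle P_\Omega\rangle$, and let $p_o$ be the probability that a rung has odd $n_x$ in the ground state. Every hop changes this parity, so $|\langle v_{xy}\rangle|\le2\|v\|\sqrt{p_o}$. Since $E\le\langle0|H_0+V|0\rangle=0$,

$$
\epsilon_op_o\le\langle\tilde h_x\rangle\le z\|v\|\sqrt{p_o}.
$$

Hence $z\|v\|\sqrt{p_o}\le\xi\epsilon$ and $p\ge1-\xi$.

Now apply $A=|n\rangle\langle\Omega|_x$ to the ground state, where $|n\rangle$ is the lowest rung state with $n\ne2$ bosons. We have $A^\dagger v_{xy}A=0$ and $|\langle P_\Omega v_{xy}\rangle|\le\|v\|\sqrt{pp_o}$. Thus

$$
E_{2L+n-2}-E_{2L}\le\frac{\langle A^\dagger[H,A]\rangle}p\le\eta_n-\eta_2+\frac{\xi\epsilon}{\sqrt{1-\xi}}\le\eta_n-\eta_2+\frac{\theta^2\epsilon}8 .
$$

This gives $G\le G_0+\theta^2\epsilon/4$ and proves (iii). ∎

### B. Selecting and resetting a rung

Our second method applies to open ladders with rungs $1,\dots,L$. It compares different particle numbers by locating a defect and removing it. The difficulty is that a ground state contains of order $L$ virtual defects, and selecting one of them costs energy.

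We control this cost with the IMS localization formula [13]. The localizing functions are the residues of a rational function with interlacing zeros and poles, known in combinatorics as Kerov's transition measure [14]. The estimate uses a computation familiar from proofs of Hilbert's inequality [15].

Fix $N$ and put $M_x=n_1+\dots+n_x$. Let $s_x=f_x(M_x)\in\{0,1\}$, with $s_0=0$ and $s_L=1$. Extend $s$ by $0$ to the left and by $1$ to the right. Call a rung $x$ *marked* if $s_{x-1}=0$ and $s_x=1$.

A hop on the bond $(x,x+1)$ can change only $s_x$. Let $\kappa$ bound the norm of the part of $v_{x,x+1}$ that takes $s_x$ from $0$ to $1$. Let $\kappa'$ bound the norm of $v_{x-1,x}+v_{x,x+1}$ compressed to the states in which $x$ is marked.

**Lemma 2.** *For each occupation $n$ that a marked rung can have, choose a new occupation $n'$. Then, for at least one such $n$,*

$$
E_{N+n'-n}\le E_N+\eta_{n'}-\eta_n+\frac{\pi^2}2\kappa+\kappa' .\tag{8}
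$$

*Proof.* Let $X$ be the set of marked rungs, and let $Y$ be the set of rungs with $s_{x-1}=1$ and $s_x=0$. These sets alternate along the ladder, and $|X|=|Y|+1$. Define

$$
R(\zeta)=\frac{\prod_{y\in Y}(\zeta-y)}{\prod_{x\in X}(\zeta-x)}=\sum_{x\in X}\frac{\gamma_x}{\zeta-x},
$$

with $\gamma_x=0$ outside $X$. Let $s^j$ be $s$ with $s_j$ flipped. We first show that, in the $\ell^2$ norm,

$$
\sum_{j\in\mathbb Z}\|\gamma(s^j)-\gamma(s)\|^2\le\pi^2\|\gamma(s)\|^2 .\tag{9}
$$

Flipping $s_j$ adds $\pm R(\zeta)/(\zeta-p)$ to $R$, where $p=j$ if $s_j=0$ and $p=j+1$ if $s_j=1$. As $j$ varies, $p$ never lies in $X$, takes each value in $Y$ twice, and takes every other integer value once. The $j$th term in Eq. (9) is

$$
\sum_{x\in X}\frac{\gamma_x^2}{(x-p)^2}+R(p)^2 .\tag{10}
$$

Put $g_p=\sum_{x\ne p}\gamma_x/(p-x)$ and $\Sigma=\sum_{x\ne x'}\gamma_x\gamma_{x'}/(x-x')^2$. Differentiating $\log[(\zeta-x)R(\zeta)]$ twice at $\zeta=x\in X$ gives

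$$
\gamma_x^2\Big[\sum_{y\in Y}\frac1{(x-y)^2}-\sum_{x'\in X\setminus\{x\}}\frac1{(x-x')^2}\Big]=g_x^2+2\gamma_x\sum_{x'\ne x}\frac{\gamma_{x'}}{(x-x')^2}.
$$

The first part of Eq. (10) therefore sums over $j$ to

$$
\frac{\pi^2}3\|\gamma\|^2+2\Sigma+\sum_{x\in X}g_x^2 .
$$

For the second part, note that $R$ vanishes on $Y$ and that $\sum_{p\ne x,x'}[(p-x)(p-x')]^{-1}=2/(x-x')^2$ for $x\neq x'$. It sums to

$$
\sum_{p\notin X}g_p^2=\frac{\pi^2}3\|\gamma\|^2+2\Sigma-\sum_{x\in X}g_x^2 .
$$

Marked rungs are at least two sites apart, so $\Sigma\le2\sum_{k\ge1}(2k)^{-2}\|\gamma\|^2=\frac{\pi^2}{12}\|\gamma\|^2$. Adding the two parts proves Eq. (9).

Regard $\chi_x=\gamma_x/\|\gamma\|$ as an operator depending on the rung occupations. These operators commute with every $h_y$, and $\sum_x\chi_x^2=1$. The only nonzero blocks of $H-\sum_x\chi_xH\chi_x$ connect $s$ to some $s^j$. Each such block is the corresponding block of $v_{j,j+1}$ multiplied by

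$$
0\le1-\chi(s)\cdot\chi(s^j)\le\frac{\|\gamma(s)-\gamma(s^j)\|^2}{2\|\gamma(s)\|\,\|\gamma(s^j)\|}.
$$

Let $\Psi$ be a normalized ground state with $N$ bosons, and let $\Psi_s$ be its component with given $s$. Using $2ab\le a^2+b^2$ with $a=\|\Psi_s\|/\|\gamma(s)\|$ and $b=\|\Psi_{s^j}\|/\|\gamma(s^j)\|$, and then Eq. (9), we find

$$
\sum_x\langle\chi_x\Psi|H|\chi_x\Psi\rangle-E_N\le\frac\kappa2\sum_{s,j}\frac{\|\gamma(s)-\gamma(s^j)\|^2}{\|\gamma(s)\|^2}\|\Psi_s\|^2\le\frac{\pi^2}2\kappa .
$$

In $\chi_x\Psi$ the rung $x$ is marked. Measure its occupation $n$, and replace its state by the lowest state with $n'$ bosons. On average, the rung energy rises by at most the mean of $\eta_{n'}-\eta_n$. The energy of the two adjacent bonds becomes zero, which costs at most $\kappa'$. All other terms keep their expectation values. The outcome $n$ has $N+n'-n$ bosons, so Eq. (8) holds on average over $n$, and hence for some $n$. ∎

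A gap to the odd sectors implies short-range one-body correlations even if the even sectors are gapless. We adapt the argument of Refs. [16,17].

**Lemma 3.** *Suppose that every odd-$N$ eigenvalue of $H-\mu N$ lies at least $\delta>0$ above the ground-state energy, with $\delta$ independent of $L$. Then, in any ground state of definite $N$, $\langle a^\dagger_{x\alpha}a_{y\beta}\rangle$ decays exponentially in $r=|x-y|$, uniformly in $L$.*

*Proof.* Set $J=1$, take $r\ge1$, and evolve with $H-\mu N$. Write $F(t)=\langle[a^\dagger_{x\alpha}(t),a_{y\beta}]\rangle=\int e^{-i\omega t}d\nu(\omega)$. The measure $\nu$ is supported in $|\omega|\ge\delta$ and has total variation at most $4$. The correlation equals $\frac12\int\operatorname{sgn}\omega\,d\nu$. Replacing $\operatorname{sgn}\omega$ by $\operatorname{erf}(\omega\sqrt r/2)$ gives

$$
|\langle a^\dagger_{x\alpha}a_{y\beta}\rangle|\le2e^{-\delta^2r/4}+\frac1{2\pi}\int e^{-t^2/r}\frac{|F(t)|}{|t|}\,dt .
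$$

The Lieb-Robinson bound [16,17] states that $|F(t)|\le K e^{-r}(e^{u|t|}-1)$, with $K$ and $u$ independent of $L$. Use this for $|t|\le r/(2u)$, and use $|F|\le4$ otherwise. Both contributions are exponentially small in $r$. ∎

## III. Results and discussion

### A. The TBC-HC system

In the basis $|n_an_b\rangle$, the two-boson states $|20\rangle$ and $|11\rangle$ are coupled by $-\sqrt2J_\perp$. With $D=\sqrt{U^2+8J_\perp^2}$, the rung energies are

$$
\eta_0=0,\qquad\eta_1=-J_\perp,\qquad\eta_2=\tfrac12(U-D),\qquad\eta_3=U .
$$

The lowest two-boson state is $|\Omega\rangle=\cos\varphi|20\rangle+\sin\varphi|11\rangle$, with $\sin^2\varphi=\frac12(1+U/D)$. The gap of the decoupled rungs is

$$
G_0=\min\Big\{D-J_\perp,\ \frac{3D+U}4\Big\}\ge\max\Big\{(2\sqrt2-1)J_\perp,\ \frac{|U|}2\Big\}.\tag{11}
$$

The inequality follows from $D\ge\sqrt8J_\perp$, $D\ge|U|$ and $3D\ge|U|+8J_\perp$.

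#### 1. The PMI-RMI crossover

**Theorem 1.** *Take periodic boundaries and $D>0$. Let $\epsilon=\min\{G_0/2,D/3\}$ and $\theta=10zJ/\epsilon$. If $\theta<1$, all conclusions of Lemma 1 hold at $\mu=(\mu_0^++\mu_0^-)/2$. In particular,*

$$
(1-\theta)G_0\le G\le(1+\theta^2/8)G_0 .\tag{12}
$$

*For the ladder, $\theta<1$ holds for every real $U$ if $J_\perp\ge22J$, and for every $J_\perp$ if $|U|>80J$.*

*Proof.* Label the sectors with $0$, $1$ and $3$ bosons by their boson numbers. Use the label $2$ for the excited two-boson state. Our choice of $\mu$ gives $r_k\ge|n_k-2|$, and $\epsilon_2=D$ gives $r_2\ge3$.

By Eq. (4), $\lambda_{10}\le1$ and $\lambda_{\Omega1},\lambda_{21}\le\sqrt2$. The two annihilation operators send $|21\rangle$ to $\sqrt2|11\rangle$ and $|20\rangle$, so $\lambda_{3\Omega},\lambda_{32}\le\sqrt2$. Equation (5) then gives the following bounds.

| $k$ | $r_k\ge$ | $w_k$ | $u_k\le$ | $d_k\le$ |
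|---|---|---|---|---|
| $\Omega$ | – | $1$ | $\sqrt2$ | $\sqrt2$ |
| $0$ | $2$ | $1/4$ | $4$ | $0$ |
| $1$ | $1$ | $1$ | $2.57$ | $0.25$ |
| $2$ | $3$ | $5/12$ | $3.40$ | $3.40$ |
| $3$ | $1$ | $1$ | $0$ | $2.57$ |

Every row satisfies Eq. (6) with $B^2=8$, which gives the stated $\theta$. Also $\xi\le9z^2J^2/\epsilon^2=0.09\,\theta^2$. Finally, Eq. (11) implies $\epsilon\ge(\sqrt2-\frac12)J_\perp$ and $\epsilon\ge|U|/4$, which give the two thresholds. ∎

Since $\langle P_\Omega\rangle\ge1-\theta^2/9$, the density on leg $b$ is within $\theta/3$ of $\sin^2\varphi$. This value runs from $0$ in the PMI, through $1/2$ in the RMI at $U=0$, to $1$ in the ordinary Mott insulator at large repulsion. For $J_\perp\ge22J$ no gap closes along the way, so the three insulators are one phase. All connected correlations decay exponentially in this phase, as they do in any unique ground state of a bounded finite-range chain with a uniform gap [16,17].

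Equation (12) also shows that $G/G_0\to1$ uniformly in $U$ as $J/J_\perp\to0$. The limiting curve has a corner at $U=-J_\perp$, where the cheapest way to remove bosons changes from single holes to pairs. This is the strong-rung counterpart of the kink seen in Ref. [6]. The ground-state energy remains analytic there.

#### 2. The charge gap and the paired phase

The second method lowers the thresholds for the charge gap and also reaches the doped ladder.

**Theorem 2.** *Take open boundaries and any $L$.*

*(a) For every real $U$,*

$$
G\ge\min\Big\{D-J_\perp-27.7J,\ \frac{3D+U}4-19.9J\Big\}\tag{13}
$$

*whenever the right side is positive. It is positive if $J_\perp\ge16J$ or $|U|\ge40J$.*

*(b) For $U<0$ and every odd $N<2L$,*

$$
\Delta_N\ge\frac{|U|}2-J_\perp-23J .\tag{14}
$$

*Proof.* The part of $v_{x,x+1}$ that moves a boson from $x+1$ to $x$ is a direct sum over the occupations $(n_x,n_{x+1})$. By the estimate in Step 2, each block has norm at most $J\sqrt{(n_x+1)n_{x+1}}$. This exceeds $\sqrt6J$ only for the block $(2,3)$, whose actual norm is $2J$. So a hop in a fixed direction has norm at most $\sqrt6J$.

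For $N>2L$, let $s_x=1$ when $M_x>2x$. A marked rung has $n=3$, so $\kappa'=0$, while $\kappa=\sqrt6J$. Lemma 2 with $n'=2$ gives

$$
E_N-E_{N-1}\ge\mu_2:=\eta_3-\eta_2-12.1J .\tag{15}
$$

For $N<2L$, let $s_x=1$ when $M_x<2x$. A marked rung has $n\in\{0,1\}$. A hop that keeps it marked connects these two occupations and has norm at most $\sqrt3J$. Thus $\kappa'=2\sqrt3J$, and again $\kappa=\sqrt6J$. Lemma 2 with $n'=2$ gives

$$
E_{N+1}-E_N\le\eta_2-\eta_1+15.6J\quad\text{or}\quad E_{N+2}-E_N\le\eta_2+15.6J .\tag{16}
$$

Put $\mu_1=\max\{\eta_2-\eta_1+15.6J,\ (\eta_2+15.6J)/2\}$. If $\mu_1\le\mu\le\mu_2$, repeated use of Eqs. (15) and (16) leads from any $N$ to $2L$ without increasing $E_N-\mu N$. Hence $G\ge\mu_2-\mu_1$, which is Eq. (13). The thresholds follow from Eq. (11) and $D-J_\perp\ge\sqrt{7/8}\,|U|$.

For odd $N$, take $s_x=M_x\bmod2$. A marked rung has odd $n$, so $\kappa'=0$, and $\kappa=3J$. Choose $n'=n-1$. Since $\eta_0-\eta_1=J_\perp$ and $\eta_2-\eta_3\le0$,

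$$
E_{N-1}\le E_N+J_\perp+14.9J .\tag{17}
$$

Now let $N<2L$ be odd, and use Eq. (16). In its second case, apply Eq. (17) at $N+2$. In both cases,

$$
E_{N+1}\le E_N+\eta_2+J_\perp+30.5J .
$$

Adding Eq. (17) and using $\eta_2\le-|U|$ proves Eq. (14). ∎

Suppose that $U<-2J_\perp-46J$ and $\mu\le\mu^-$, which covers the whole region below the Mott plateau. By Eq. (14), the odd sectors with $N<2L$ lie a fixed amount above the ground state of $H-\mu N$. Those with $N>2L$ lie at least $G$ above it, and $G$ is bounded below by Eq. (13).

The particle number therefore changes only in even steps as $\mu$ varies. By Lemma 3, the one-body correlations decay exponentially, which excludes a superfluid of single bosons. For $J_\perp\le3J$, including all three ratios simulated in Ref. [6], this holds whenever $U<-52J$.

### B. The TBC-TBC system

For $J_\perp>0$, write $U=2J_\perp(t-1/t)$ with $t>0$. Attraction corresponds to $t<1$. The rung energies are

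$$
\eta_0=0,\quad\eta_1=-J_\perp,\quad\eta_2=-2J_\perp/t,\quad\eta_3=U-2J_\perp,\quad\eta_4=2U .
$$

Let $|\pm\rangle=(|20\rangle\pm|02\rangle)/\sqrt2$. The lowest two-boson state is $|\Omega\rangle\propto|+\rangle+t|11\rangle$. It is a rung-delocalized pair as $t\to0$, and two bosons in the bonding orbital at $t=1$. The gap of the decoupled rungs is

$$
G_0/J_\perp=\min\{t,\ t+t^{-1}-2\}+\min\{t,\ t+t^{-1}-1\}.
$$

It equals $J_\perp$ at $U=0$ and behaves as $4J_\perp^2/|U|$ for $U\to-\infty$. At strong attraction the hopping $J$ is thus much larger than the gap. The weights in Lemma 1 allow us to treat this regime.

**Theorem 3.** *(a) Take periodic boundaries and $\theta=30zJ/J_\perp<1$, which for the ladder means $J_\perp>60J$. Put $\tau=\min\{t,1\}$. For every real $U$, all conclusions of Lemma 1, including Eq. (12), hold with $\epsilon=\tau J_\perp/2$ and $\mu=U/2-\epsilon$.*

*(b) For an open ladder with any $J_\perp\ge0$, any $U<0$ and every odd $N$,*

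$$
\Delta_N\ge\frac{|U|}2-2J_\perp-2\pi^2J .\tag{18}
$$

*Proof.* (a) Label the sectors with $0$, $1$, $3$ and $4$ bosons by their boson numbers. Use the label $-$ for $|-\rangle$, and $2$ for the remaining excited two-boson state.

Equation (4) gives $\lambda_{10}\le1$, $\lambda_{43}\le2$, and $\lambda_{k1}\le\sqrt2$ for each two-boson label $k$. For a real unit vector $p|+\rangle+q|11\rangle$, the images under the two creation operators have singular values $|p/\sqrt2\pm\sqrt2q|$. Hence $\lambda_{3\Omega},\lambda_{32}\le\sqrt{5/2}$. In the same way, $\lambda_{3-}=1/\sqrt2$.

Choose $B^2=12\tau$, which gives the stated $\theta$, and the following weights.

| $k$ | $\epsilon_k/J_\perp$ | $r_k\ge$ | $w_k$ | $u_k\le$ | $d_k\le$ |
|---|---|---|---|---|---|
| $\Omega$ | $0$ | – | $1$ | $B/2$ | $B/2$ |
| $0$ | $2t-\tau$ | $2$ | $1/4$ | $\sqrt2B$ | $0$ |
| $-$ | $2t$ | $4$ | $0.28$ | $0.80B$ | $1.79B$ |
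| $2$ | $2t+2/t$ | $8$ | $1/4$ | $2B$ | $2B$ |
| $4$ | $2t+\tau$ | $6$ | $0.26$ | $0$ | $2.44B$ |
| $1$ | $t+1/t-1-\tau/2$ | $1$ | $B/\sqrt8$ | $7.72/B$ | $0.71/B$ |
| $3$ | $t+1/t-2+\tau/2$ | $1$ | $B/\sqrt{10}$ | $1.65/B$ | $8.88/B$ |

The first five rows satisfy Eq. (6) directly. For the last two, minimizing over $t$ gives

$$
\epsilon_1\ge\epsilon_3\ge(\sqrt6-2)J_\perp,\qquad\tau\epsilon_3\ge J_\perp/3 .
$$

Therefore, for $k=1,3$,

$$
B(u_k+d_k)\le10.53<24\epsilon_k/J_\perp=B^2r_k,
$$

$$
B^2(u_k^2+d_k^2)\le82<288\,\tau\epsilon_k/J_\perp=B^4r_k ,
$$

so Eq. (6) holds for all labels. Moreover, $\epsilon\epsilon_o\ge J_\perp^2/6$ gives $\xi\le96z^2J^2/J_\perp^2\le\theta^2/9$. The bounds $r_k\ge|n_k-2|$ give $2\epsilon\le G_0$. Lemma 1 applies.

(b) Use Lemma 2 with $s_x=M_x\bmod2$, so that $\kappa=4J$ and $\kappa'=0$. Since $\eta_2\le U$, the choices $n'=n-1$ and $n'=n+1$ give

$$
E_{N-1}\le E_N+2J_\perp+2\pi^2J,\qquad E_{N+1}\le E_N+U+2J_\perp+2\pi^2J .
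$$

Adding them proves Eq. (18). ∎

For $J_\perp>60J$, the PRMI is thus joined to the $U=0$ rung insulator with no superfluid in between. This is consistent with the data of Ref. [6] at $J_\perp/J=3$. It shows, however, that the absence of a crossover there is due to the hopping ratio and is not a property of the TBC-TBC ladder itself.

For $J_\perp\le3J$ and $U<-52J$, Eq. (18) and Lemma 3 give even particle-number steps and exponentially decaying one-body correlations at every $\mu$, on both sides of unit filling.

## IV. Conclusions

We have proved that both constrained ladders are insulating at unit filling for every interaction strength once the rung hopping exceeds an explicit multiple of the leg hopping. For the TBC-HC ladder this establishes the PMI-RMI crossover, and it confines any closing of the charge gap to the region $J_\perp<16J$, $|U|<40J$. For the TBC-TBC ladder it establishes a crossover that had been thought absent. At strong attraction we have also proved a pairing gap that is uniform in the system size and in the density, below unit filling for the first ladder and throughout for the second.

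The thresholds are sufficient conditions and are not sharp. The all-$U$ statements do not reach the ratios $J_\perp/J=2$ and $3$ at which the crossover is seen numerically. The pairing gap is proved for $J/|U|<1/52$, whereas Ref. [6] places the PSF boundary near $0.1$ at half filling and $J_\perp/J=3$. We have not proved power-law pair correlations in the doped ladder, nor excluded phase separation there.
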